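\documentclass[reprint,aip,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Tx}{\mathcal{T}_x^+}
\newcommand{\dS}{d\Sigma^+}
\newcommand{\dSx}{d\Sigma^+_x}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\Rint}{{}^{\mathrm{R}}\!\!\int}

\begin{document}

\title{Pointwise energy-momentum conservation for field theories on Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

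\begin{abstract}
General covariance of a Finsler field Lagrangian is known to imply an energy-momentum conservation law averaged over the timelike directions, provided that the Lagrangian vanishes near the light cone. We remove both the average and the support hypothesis. For every natural Lagrangian, the geodesic derivative of the energy-momentum scalar is the double vertical divergence of a symmetric tensor, built locally and naturally from the fields. For Finsler gravity this tensor is the geodesic derivative of the curvature, which gives a pointwise contracted Bianchi identity. We then find the sharp decay rate under which the averaged law survives, and prove a renormalized law which needs no decay. On spacetimes whose Finsler Lagrangian is smooth and nondegenerate up to the light cone, the Finsler gravity equation forces its source to obey the averaged law if and only if the dimension is odd.
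\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In general relativity, energy-momentum conservation follows from general covariance, and the same argument applied to the gravitational Lagrangian gives the contracted Bianchi identity. Finsler gravity \cite{PW,HPV19,HPV20} replaces the Lorentzian metric by a 2-homogeneous function $L$ on the tangent bundle. Its fields depend on position and direction, while its symmetries are still the diffeomorphisms of the spacetime $M$. The classical argument therefore yields less.

Hohmann, Pfeifer and Voicu \cite{HPV} developed the calculus of variations for such fields on the positively projectivized tangent bundle $PTM^+$. To each natural Lagrangian they attached a scalar $\TT$ and an energy-momentum distribution tensor $\Theta$. Their main result, \cite[Theorem 31]{HPV}, is the averaged conservation law
\begin{equation}\label{avg}
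\int_{\Tx}\Theta^j{}_{i|j}\,\dSx=0
\end{equation}
on the set $\Tx$ of timelike directions at $x$, for Lagrangians supported inside the timelike cone. This result has two limitations. It says nothing about individual directions, and its support hypothesis excludes the gravitational Lagrangian.

Villase\~nor \cite{Vil} proved \eqref{avg} for the gravitational Lagrangian of positive definite metrics, where the fibers are compact, and deduced a Schur theorem. He also pointed out that the support hypothesis obstructs this argument in Lorentzian signature. Javaloyes, S\'anchez and Villase\~nor \cite{JSV} derived integral conservation laws for anisotropic tensors that are assumed to be divergence free, and Minguzzi \cite{Min} discusses tensorial field equations with pointwise conservation properties. In the cosmological applications of the variational theory \cite{PVFP}, a transport equation for the source is imposed in addition to the field equation.

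The purpose of this article is to remove both limitations. We prove that every natural Lagrangian, in any dimension and signature, obeys on-shell the pointwise law
\begin{equation}\label{introlaw}
\ell(\TT)=F^{n+1}\frac{\partial^2}{\partial p_i\,\partial p_j}\big(F^{1-n}S_{ij}\big).
\end{equation}
Here $n=\dim M$, $F=\sqrt L$, $\ell$ generates the geodesic flow, $p$ is the momentum, and $S$ is a natural tensor depending on finitely many derivatives of the fields. The averaged law follows by integration whenever no momentum enters through the light cone, and we determine when this is so.

The material is arranged as follows.

Section \ref{sec:setting} fixes the notation and introduces the operator on the right of \eqref{introlaw}.

Section \ref{sec:pointwise} proves the pointwise law (Theorem \ref{thm:main}) and computes $S$ for Finsler gravity (Theorem \ref{thm:bianchi}). It also shows that the right hand side cannot be dropped for any purely geometric Lagrangian other than the cosmological term.

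Section \ref{sec:averaged} returns to \eqref{avg}. We prove it under a decay condition on $S$ (Theorem \ref{thm:decay}). Without decay, we prove a renormalized law and an exact formula for the defect in \eqref{avg} (Theorem \ref{thm:cone}). For Finsler gravity the defect vanishes in odd dimensions. In even dimensions it can be nonzero even if the source has compact support in each fiber (Theorem \ref{thm:example}).

Appendix \ref{app} constructs the spacetimes of Theorem \ref{thm:example}, which also show that the decay condition is sharp.

Several of our tools come from elsewhere. Hydon and Mansfield \cite{HM} extended Noether's second theorem to symmetries whose parameters obey differential constraints, using Lagrange multipliers. The tensor $S$ is such a multiplier; what we add is its local, natural construction and its explicit form for gravity. The description of curvature by the linearized flow goes back to Foulon \cite{Fou}, see also \cite{AD}. The regularization of divergent integrals is that of Hadamard and Riesz \cite{GS}, and its dependence on the parity of the dimension is familiar from renormalized volumes \cite{Gra}.

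\section{Finsler spacetimes and natural Lagrangians}\label{sec:setting}

\subsection{Geometric objects}

Let $M$ be an oriented manifold of dimension $n\ge2$. Let $L$ be a smooth, positively 2-homogeneous function on a conic open subset of $TM\setminus0$, with nondegenerate metric $g_{ij}=\frac12L_{\cdot i\cdot j}$. We work on an open set $X\subset PTM^+$ of directions with $L>0$; those with $L<0$ are covered by passing to $-L$. The projection is $\pi:X\to M$, and functions on $X$ are identified with 0-homogeneous functions of $\dot x$. We set
\[
F=\sqrt L,\qquad p_i=g_{ij}\dot x^j,\qquad l^i=\dot x^i/F,\qquad l_i=p_i/F .
\]
As in \cite{HPV}, $G^i{}_j$ and $\delta_i$ refer to the canonical nonlinear connection, $\Gamma^i{}_{jk}$ and ${}_{|i}$ to the Chern-Rund connection, and $\nabla$ is the dynamical covariant derivative.

The Hilbert form $\omega=l_idx^i$ is a contact form on $X$. Its Reeb field $\ell=l^i\delta_i$ generates the unit speed geodesic flow and preserves the volume
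\begin{equation}\label{vol}
\dS=\frac{|\omega\wedge(d\omega)^{n-1}|}{(n-1)!}=d^nx\,\dSx,\qquad \dSx=F^{-n}\,|\mathbf i_{\mathbb C}\,d^np| .
\end{equation}
Here $\mathbb C$ is the Liouville field, and forms of top degree are treated as densities. A prime denotes $F^{-1}\nabla$, the covariant derivative with respect to arc length. The curvature endomorphism $R$ is normalized so that Jacobi fields obey $J''+RJ=0$. It is 0-homogeneous, $g$-symmetric, and annihilates $l$.

We call $(M,L)$ a \emph{Finsler spacetime} if $X=\mathcal T^+$ is the projectivization of a bundle of open convex cones $\mathcal T_x$, on which $g$ has signature $(+,-,\dots,-)$ and on whose boundary $L$ tends to $0$. This assumption is not used before Section \ref{sec:averaged}.

\subsection{The vertical Hessian}

Since $g$ is nondegenerate, $(x^i,p_i)$ are local coordinates. Write $\partial^i=\partial/\partial p_i$. For a function $h$ on $X$ and a symmetric 0-homogeneous tensor $S_{ij}$, we define
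\begin{equation}\label{HH}
(\HH h)^{ij}=F\,\partial^i\partial^j(Fh),\qquad \HH^*S=F^{n+1}\partial^i\partial^j\big(F^{1-n}S_{ij}\big).
\end{equation}
Both are tensorial, because a change of chart on $M$ acts linearly on $p$. By Euler's theorem, $(\HH h)^{ij}l_j=0$. We call a symmetric 0-homogeneous tensor $S$ \emph{transverse} if $S_{ij}l^j=0$.

If $Z_i$ is homogeneous of degree $1-n$, Cartan's formula gives $(\partial^iZ_i)\,\mathbf i_{\mathbb C}d^np=-d\,\mathbf i_{\mathbb C}\mathbf i_Zd^np$ on each fiber. Hence $\dv(F^nZ_i\partial^i)=F^n\partial^iZ_i$ with respect to $\dS$. With $H=Fh$ and $W=F^{1-n}S$, we obtain the Green identity
\begin{equation}\label{green}
h\,\HH^*S-S_{ij}(\HH h)^{ij}=\dv\Big(F^n\big(H\partial^jW_{ij}-W_{ij}\partial^jH\big)\partial^i\Big).
\end{equation}
Thus $\HH^*$ is the formal adjoint of $\HH$, both on $X$ and on each fiber. For $H=p_k$, we find
\begin{equation}\label{K}
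l_k\,\HH^*S=\dv K_k,\qquad K_k:=F^n\big(p_k\partial^jW_{ij}-W_{ik}\big)\partial^i .
\end{equation}
The vector fields $K_k$ are vertical.

\subsection{Natural Lagrangians}

A field is a section $\gamma=(L,\gamma_m)$ of a configuration bundle over $X$; the matter part $\gamma_m$ may be absent. As in \cite{HPV}, diffeomorphisms of $M$ lift to the configuration bundle and cover their natural lifts to $PTM^+$. For a vector field $\xi$ on $M$, the Lie derivative $(\Lie_\xi\gamma)(z)$ depends linearly on a finite jet of $\xi$ at $\pi(z)$. In particular,
\begin{equation}\label{LieL}
\Lie_\xi L=2\nabla(p_i\xi^i)=2L\,\ell(l_i\xi^i).
\end{equation}

Let $\lambda$ be a Lagrangian of finite order. We write $\lambda[\gamma]$ for its value along $\gamma$, which is a density on $X$, and $D\lambda_\gamma$ for its linearization. The Lagrangian is \emph{natural} if it is invariant under lifted diffeomorphisms. In this case
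\begin{equation}\label{nat}
D\lambda_\gamma(\Lie_\xi\gamma)=\Lie_{\xi^c}\lambda[\gamma]
\end{equation}
for every local vector field $\xi$ on $M$, where $\xi^c$ is its lift to $X$.

The \emph{energy-momentum scalar} $\TT$ and the matter field expression $E_m$ are defined by
\begin{equation}\label{firstvar}
\int_XD\lambda_\gamma(\delta\gamma)=\int_X\Big(-\frac12\,\TT\,\frac{\delta L}{L}+E_m\cdot\delta\gamma_m\Big)\dS
\end{equation}
for compactly supported variations. \emph{On-shell} means $E_m=0$; no equation is imposed on $L$. The energy-momentum distribution tensor of \cite{HPV} and its divergence are
\begin{equation}\label{Theta}
\Theta^j{}_i=\TT\,l^jl_i,\qquad \Theta^j{}_{i|j}=l_i\,\ell(\TT).
\end{equation}

\section{The pointwise conservation law}\label{sec:pointwise}

A vector field $\xi$ on $M$ is the same as a function $H=p_i\xi^i(x)$ linear in the momentum. We will extend the action of vector fields to all 1-homogeneous functions $H(x,p)$. The Lagrangian is not invariant under this extended action, but its variation depends only on the Hessian $\partial^2H=(\partial^i\partial^jH)$.

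\subsection{Osculating vector fields}

By \emph{reference data} we mean a smooth assignment, to each $z$ in an open subset of $X$, of a chart of $M$ around $\pi(z)$ and of a vector $T\in T_{\pi(z)}M$ with $p(T)>0$ at $z$.

\begin{lemma}\label{lem:osc}
Reference data determine two linear maps for each $z$. The first sends a germ at $z$ of a 1-homogeneous function $H$ to a germ $\xi_{z,H}$ of a vector field at $\pi(z)$. The second sends a germ of a $(-1)$-homogeneous symmetric tensor $\sigma^{ij}$ to a germ $I_z\sigma$ of a 1-homogeneous function. They have the following properties.
\begin{enumerate}
\item $H=p_i\xi^i_{z,H}+I_z(\partial^2H)$ near $z$.
\item $I_z\sigma$ and its first derivatives vanish at $z$. If $H=p_i\xi^i(x)$, then $\xi_{z,H}=\xi$.
\item Every jet of $\xi_{z,H}$ at $\pi(z)$, and of $I_z\sigma$ at $z$, is a linear function of a finite jet of $H$, respectively $\sigma$, at $z$. The coefficients are smooth in $z$.
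\item Both maps are unchanged by affine changes of the assigned chart.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the chart assigned to $z$, and extend $T$ with constant components. Let $\bar p$ be the components of the momentum of $z$, normalized by $\bar p(T)=1$. Set $\xi^i_{z,H}(x)=\partial^iH(x,\bar p)$. For $p$ near $\bar p$ with $p(T)=1$, set
\[
(I_z\sigma)(x,p)=\int_0^1(1-s)\,\sigma^{ij}\big(x,\bar p+s(p-\bar p)\big)\,(p-\bar p)_i(p-\bar p)_j\,ds ,
\]
and extend this function by homogeneity. Since $H(x,\bar p)=\bar p_i\partial^iH(x,\bar p)$, Taylor's formula in $p$ gives property 1 on the hyperplane $p(T)=1$, hence near $z$. The other properties are read off from the two formulas.
\end{proof}

\noindent\textbf{Natural reference data.} The function $L$ singles out a choice. For $z=[(x,\dot x)]$, take $T=l$. For small $v\in T_xM$, solve
\[
\ddot c^i+\Gamma^i{}_{jk}(c,u)\dot c^j\dot c^k=0,\qquad \dot u^i+G^i{}_j(c,u)\dot c^j=0,\qquad (c,\dot c,u)(0)=(x,v,\dot x),
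\]
and put $\exp_z(v)=c(1)$; compare \cite{Pfe}. The differential of $\exp_z$ at $0$ is the identity, so its inverse is a chart up to a linear change. Every Taylor coefficient of $\exp_z$ at $0$ is a smooth function of a finite jet of $L$ at $z$, and the construction commutes with diffeomorphisms.

\subsection{The conservation law}

\begin{theorem}[Pointwise conservation law]\label{thm:main}
For every natural Lagrangian $\lambda$ there is a transverse tensor $S=S[\gamma]$ with the following properties.
\begin{enumerate}
\item The value of $S$ at $z$ is a smooth function of a finite jet of $\gamma$ at $z$, and $\gamma\mapsto S[\gamma]$ commutes with lifted diffeomorphisms. Moreover, $S$ vanishes on every open set on which $\lambda[\gamma]$ and $D\lambda_\gamma$ vanish.
\item On-shell, at every point of $X$,
\begin{equation}\label{law}
\ell(\TT)=\HH^*S,\qquad\text{equivalently}\qquad \Theta^j{}_{i|j}=\dv K_i ,
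\end{equation}
with $K_i$ given by \eqref{K}.
\item On-shell, for every vector field $\xi$ on $M$, the current $C_\xi=\Theta^j{}_i\xi^i\delta_j-\xi^iK_i$ obeys
\begin{equation}\label{current}
\dv C_\xi=\frac12\,\TT\,\frac{\Lie_\xi L}{L}.
\end{equation}
In particular, $C_\xi$ is divergence free if $\xi$ is a Killing field.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\gamma$, and apply Lemma \ref{lem:osc} with the natural reference data. To a 1-homogeneous function $H=Fh$ we attach a variation $\mathsf VH$ of $\gamma$ and a vector field $\mathsf ZH$ on $X$ by
\[
(\mathsf VH)(z)=(\Lie_{\xi_{z,H}}\gamma)(z),\qquad (\mathsf ZH)(z)=(\xi_{z,H})^c(z).
\]
By property 3 of the lemma, $\mathsf V$ and $\mathsf Z$ are linear differential operators. By properties 1 and 2, the functions $h$ and $l_i\xi^i_{z,H}$ have the same first derivatives at $z$. Thus \eqref{LieL} shows that the $L$-component of $\mathsf VH$ is $2L\,\ell(h)$. We denote its matter component by $\mathsf V_mH$.

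Consider the linear differential operator with values in densities
\[
\mathsf PH=D\lambda_\gamma(\mathsf VH)-\Lie_{\mathsf ZH}\lambda[\gamma].
\]
If $H=p_i\xi^i(x)$ on an open set, then $\mathsf VH=\Lie_\xi\gamma$ and $\mathsf ZH=\xi^c$ there, so $\mathsf PH=0$ there by \eqref{nat}. Define
\[
(\mathsf Q\sigma)(z)=\big(\mathsf P(I_z\sigma)\big)(z).
\]
This is again a linear differential operator. Applying $\mathsf P$ to the decomposition in property 1 and evaluating at $z$, we obtain
\begin{equation}\label{factor}
\mathsf PH=\mathsf Q(\partial^2H)\qquad\text{for all }H.
\end{equation}

Integration by parts gives a unique symmetric 0-homogeneous tensor $\tilde S$ such that $\int_X\mathsf Q\sigma=\int_XF\tilde S_{ij}\sigma^{ij}\,\dS$ for all compactly supported $\sigma$. Let
\[
S_{ij}=(\delta_i^k-l_il^k)(\delta_j^r-l_jl^r)\,\tilde S_{kr}.
\]
This tensor is transverse, and it has the same contraction with every $\HH h$ as $\tilde S$. Each step uses finitely many derivatives of $\gamma$ and commutes with diffeomorphisms. On an open set where $\lambda[\gamma]$ and $D\lambda_\gamma$ vanish, so do $\mathsf P$, $\mathsf Q$ and $S$. This proves the first statement.

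Now integrate \eqref{factor} for compactly supported $h$. The term $\Lie_{\mathsf ZH}\lambda[\gamma]$ is exact, so \eqref{firstvar} gives
\[
\int_X\big(-\TT\,\ell(h)+E_m\cdot\mathsf V_mH\big)\dS=\int_XS_{ij}(\HH h)^{ij}\,\dS .
\]
On-shell, the left hand side equals $\int_Xh\,\ell(\TT)\,\dS$, because $\ell$ preserves the volume. The right hand side equals $\int_Xh\,\HH^*S\,\dS$ by \eqref{green}. As $h$ is arbitrary, $\ell(\TT)=\HH^*S$. The second form of \eqref{law} follows from \eqref{K} and \eqref{Theta}.

Finally, let $h=l_i\xi^i$. Since $K_i$ is vertical, $\dv(\xi^iK_i)=h\,\HH^*S=h\,\ell(\TT)$. Hence $\dv C_\xi=\ell(\TT h)-h\,\ell(\TT)=\TT\,\ell(h)$, which is \eqref{current} by \eqref{LieL}.
\end{proof}

\noindent\textbf{Note.} Theorem \ref{thm:main} contains the known results. Suppose that $\lambda[\gamma]$ and $D\lambda_\gamma$ vanish outside a closed set with compact fibers. (We read the support hypothesis of \cite{HPV} as covering $D\lambda_\gamma$, since it is used there to discard the Noether current at the light cone.) Then $K_i$ has compact support in each fiber, and Stokes' theorem gives \eqref{avg}. The same holds if the fibers are compact, as in \cite{Vil}. Moreover, the right hand side of \eqref{current} is the on-shell divergence of the Noether current of \cite{HPV}. That current therefore has the same flux as $C_\xi$ through the boundary of every compact domain in $X$, which localizes the second part of \cite[Theorem 31]{HPV}.

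\medskip

One might hope for a better Lagrangian which obeys $\Theta^j{}_{i|j}=0$ identically, as in general relativity. Among the purely geometric Lagrangians, only those with constant $\TT$ do so, such as the cosmological term $\dS$.

\begin{proposition}\label{prop:rigid}
Let $\lambda$ be a natural Lagrangian depending on $L$ alone, defined for all $L>0$ of a fixed signature. If $\Theta^j{}_{i|j}=0$ for all such $L$, then $\TT$ is a constant.
\end{proposition}

\begin{proof}
Regard $\TT$ as a function of the $r$-jet of $L$, with $r\ge2$. Its derivative with respect to the variables of order $r$ is a symmetric tensor $\varsigma\in \mathrm{Sym}^rT_zX$. The coefficients of $\ell$ depend only on the 2-jet of $L$. Hence $\ell(\TT)$ is affine in the variables of order $r+1$, and its linear part is the symmetric product of $\ell$ and $\varsigma$. The symmetric algebra has no zero divisors, so $\ell(\TT)=0$ forces $\varsigma=0$. The admissible $r$-jets over a given $(r-1)$-jet form a connected set. By descending induction, $\TT$ depends only on the 1-jet of $L$.

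A linear change of chart achieves $\dot x^i=\delta^i_0$, $L=1$ and $L_{\cdot i}=2\delta^0_i$ at a representative of $z$. A quadratic change then achieves $L_{,i}=0$. Thus all 1-jets are equivalent, and the natural scalar $\TT$ is constant.
\end{proof}

\subsection{The contracted Bianchi identity of Finsler gravity}

Up to sign, the gravitational Lagrangian of \cite{PW,HPV19} is $\lambda_g=(\tr R)\,\dS$. Its energy-momentum scalar is \cite{CS,HPV19,Vil}
\begin{equation}\label{Tg}
\TT_g=(n+2)\tr R-g^{ij}(L\tr R)_{\cdot i\cdot j}-2g^{ij}\big(P_{i|j}-P_iP_j+(\nabla P_i)_{\cdot j}\big),
\end{equation}
where $P_i$ is the trace of the Landsberg tensor. The Finsler gravity equation reads $\TT_g=c\,\varphi$, where $c\neq0$ is a constant and the source $\varphi$ is, for instance, the distribution function of a kinetic gas \cite{HPV20}.

To find $S$, we use the following description of $R$. Let $\mathcal V\subset\ker\omega$ be the vertical distribution. Along an orbit of $\ell$, the linearized flow on $\ker\omega$ consists of the pairs $(J,J')$, where $J$ is a Jacobi field orthogonal to $l$. The projection to $\ker\omega/\mathcal V$ is $J$. In an arbitrary frame of this quotient, the Jacobi equation has the form $J''+AJ'+BJ=0$, where the primes now differentiate components. Substituting $J=UJ_1$ with $U'=-\frac12AU$ removes the first order term and leads to a parallel frame. Therefore, on the orthogonal complement of $l$,
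\begin{equation}\label{Rframe}
R=B-\tfrac12A'-\tfrac14A^2 .
\end{equation}
In particular, $\tr R$ is determined by $\omega$ and $\mathcal V$.

\begin{theorem}[Contracted Bianchi identity]\label{thm:bianchi}
For every pseudo-Finsler Lagrangian $L$, the transverse tensor $R'_{ij}=g_{ik}(R')^k{}_j$ satisfies
\begin{equation}\label{bianchi}
\ell(\TT_g)=\HH^*R' .
\end{equation}
\end{theorem}

\begin{proof}
The claim is local. We may thus use $(x,p)$ as coordinates, regard $F$ as the dual norm on a cone in $T^*M$, and identify $X$ with $\{F=1\}$. Let $h$ have compact support, and let $\psi_\epsilon$ be the Hamiltonian flow of $H=Fh$. This flow is homogeneous and preserves $p_idx^i$. For small $\epsilon$, the function $F\circ\psi_\epsilon$ is the dual norm of a Lagrangian $L_\epsilon$. Its derivative at $\epsilon=0$ is $-F\ell(h)$. The Legendre transformation reverses the sign of a variation, so $\delta L=2L\,\ell(h)$. By \eqref{firstvar}, the variation of the action is $\int_Xh\,\ell(\TT_g)\,\dS$.

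We now compute this variation in a second way. The map $\psi_\epsilon$ carries the contact form of $L_\epsilon$ to $\omega$, and hence its Reeb field and volume to $\ell$ and $\dS$. It carries the vertical distribution to $\mathcal V_\epsilon=\psi_{\epsilon*}\mathcal V$. So only the distribution varies. Up to $O(\epsilon^2)$, which we omit from now on, the image of a vertical vector $\delta p$ has $\delta x^i=\epsilon\,\partial^i\partial^jH\,\delta p_j$. Thus $\mathcal V_\epsilon$ is the graph $J=\epsilon\sigma J'$, where $\sigma^i{}_k=(\HH h)^{ij}g_{jk}$.

In a parallel frame, $\tilde J=J-\epsilon\sigma J'$ gives coordinates on $\ker\omega/\mathcal V_\epsilon$. From $J''=-RJ$ we find $\tilde J'=(1-\epsilon\sigma')J'+\epsilon\sigma RJ$. Differentiating once more gives
\[
\tilde J''+\epsilon\,(\sigma''+R\sigma-\sigma R)\,\tilde J'+\big(R-\epsilon\,\sigma'R-\epsilon\,(\sigma R)'\big)\tilde J=0 .
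\]
By \eqref{Rframe}, the variation of $\tr R$ is
\[
-\tr\big(2\sigma'R+\sigma R'+\tfrac12\sigma'''\big)=\tr(\sigma R')-\ell\big(2\tr(\sigma R)+\tfrac12\tr\sigma''\big).
\]
The last term integrates to zero. Hence $\int_Xh\,\ell(\TT_g)\,\dS=\int_XR'_{ij}(\HH h)^{ij}\,\dS$ for all $h$, and \eqref{green} gives the result.
\end{proof}

The Finsler gravity equation therefore imposes the transport equation $c\,\ell(\varphi)=\HH^*R'$ on its source. In particular, a gravitating gas obeys the Liouville equation $\ell(\varphi)=0$ if and only if $\HH^*R'=0$.

\section{The averaged conservation law}\label{sec:averaged}

From now on, $(M,L)$ is a Finsler spacetime. The fibers $\Tx$ are not compact, so we have to control the flux of $K_i$ near the light cone.

\subsection{Regular light cones}

We use a regularity condition of the type studied by Pfeifer and Villase\~nor \cite{PV}.

\begin{definition}
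Let $\nu>1$ and $r\ge2$. A Finsler spacetime is \emph{$\nu$-regular of class $C^r$} if $F^\nu$ extends across $\partial\mathcal T\setminus0$ as a $C^r$ function whose Hessian in $\dot x$ is nondegenerate. If no class is mentioned, then $r=\infty$. We write $\nu^*=\nu/(\nu-1)$.
\end{definition}

The 2-regular spacetimes are the proper Finsler spacetimes of \cite{JS}.

For a timelike vector $T$, let $\tau=l_iT^i$. This is the energy per unit mass measured by $T$, and it is positive because $F$ is concave. The covector $q_i=\frac1\nu(F^\nu)_{\cdot i}=F^{\nu-1}l_i$ extends to the light cone. It does not vanish there, by Euler's theorem and nondegeneracy. It is nonnegative on the open cone $\mathcal T_x$, so $q(T)>0$ on $\overline{\Tx}$. Consequently,
\[
\rho:=\tau^{-\nu^*}=F^\nu\,q(T)^{-\nu^*}
\]
is a defining function of the boundary of the compact set $\overline{\Tx}$. The functions $\tau$ belonging to two timelike vectors have a ratio which is regular and positive up to the boundary.

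By nondegeneracy, $p/p(T)=q/q(T)$ provides coordinates up to the boundary. On the hyperplane $p(T)=1$ we have $F=1/\tau$, and \eqref{vol} becomes
\begin{equation}\label{slice}
\dSx=\tau^n\,d\mu ,
\end{equation}
where $d\mu$ is a Lebesgue measure on this hyperplane.

Norms are taken with the positive definite metric $-g$ on the orthogonal complement of $l$. For $T_\perp=T-\tau l$, we have
\begin{equation}\label{Tperp}
\|T_\perp\|^2=-FF_{\cdot i\cdot j}T^iT^j=(\nu-1)\tau^2-\tfrac1\nu F^{2-\nu}(F^\nu)_{\cdot i\cdot j}T^iT^j=\big(\nu-1+O(\rho)\big)\tau^2 .
\end{equation}

From $F\partial^i\tau=T^i_\perp$ and $F\partial^jl^i=g^{ij}-l^il^j$ we obtain, for any smooth function $f(\tau)$,
\[
(\HH f)^{ij}=(f-\tau f_\tau)(g^{ij}-l^il^j)+f_{\tau\tau}T_\perp^iT_\perp^j .
\]
Let $S$ be any transverse tensor obeying \eqref{law}. If $f$ vanishes for large $\tau$, then $f(\tau)$ has compact support in $\Tx$, and \eqref{green} gives
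\begin{equation}\label{test}
\int_{\Tx}f\,\ell(\TT)\,\dSx=\int_{\Tx}\Big((f-\tau f_\tau)\tr S+f_{\tau\tau}S(T,T)\Big)\dSx .
\end{equation}
Since $\tau\,\ell(\TT)=T^i\Theta^j{}_{i|j}$, we will choose $f$ to approximate $\tau$.

\subsection{Decaying fields}

\begin{theorem}\label{thm:decay}
Let $(M,L)$ be $\nu$-regular of class $C^2$, and let $S$ be a transverse tensor obeying \eqref{law}. Assume that $\Theta^j{}_{i|j}$ is absolutely integrable on $\Tx$, and that
\begin{equation}\label{decay}
\tau\|S\|\ \text{ is integrable on }\Tx,\qquad\text{or}\qquad\|S\|=o\big(\tau^{\nu^*-n-1}\big)\ \text{ as }\tau\to\infty .
\end{equation}
Then the averaged law \eqref{avg} holds at $x$. For $\nu=2$, the second condition reads $\|S\|=o(\tau^{1-n})$.
\end{theorem}

\begin{proof}
Fix a smooth function $\phi$ on $(0,\infty)$ with $0\le\phi(s)\le s$, equal to $s$ for $s\le1$ and to $0$ for $s\ge2$. Apply \eqref{test} to $f=r\phi(\tau/r)$. As $r\to\infty$, the left hand side tends to $\int T^i\Theta^j{}_{i|j}\,\dSx$ by dominated convergence.

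The integrand on the right is supported in the shell $r\le\tau\le2r$. There, $f-\tau f_\tau=O(r)$ and $f_{\tau\tau}=O(1/r)$, so by \eqref{Tperp} the integrand is $O(\tau\|S\|)$. The shell has $\mu$-measure $O(r^{-\nu^*})$, hence volume $O(r^{n-\nu^*})$ by \eqref{slice}. Under either condition in \eqref{decay}, the right hand side tends to $0$. These conditions do not depend on $T$, and the timelike vectors span $T_xM$.
\end{proof}

\subsection{The renormalized law}

The gravitational Lagrangian does not decay; in general it has a pole at the light cone. To treat it, let $(M,L)$ be $\nu$-regular. For $a\in\mathbb R$, let $\CC^a$ consist of the functions and densities which locally have the form $\rho^{a-j}$ times an object smooth up to the boundary, for some integer $j$. This class is preserved by differentiation, and $\CC^a\CC^b\subset\CC^{a+b}$. We have $\tau\in\CC^{1/\nu}$ and $l_il^j=q_i\dot x^j/F^\nu\in\CC^0$. From $F=p(T)/\tau$, we also get $g^{ij}=\frac12\partial^i\partial^jF^2\in\CC^{-2/\nu}$.

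Let $\eta\in\CC^a$ be a density on $\Tx$. The integral $\zeta(s)=\int\rho^s\eta$ converges for large $\operatorname{Re}s$. Taylor expansion in $\rho$ shows that $\zeta$ extends meromorphically, with at most simple poles, all in $-a+\mathbb Z$ \cite{GS}. We define the \emph{renormalized integral}
\[
\Rint\eta=\zeta(0)\quad\text{if }a\notin\mathbb Z,\qquad\qquad \Rint\eta=\operatorname*{Res}_{s=0}\zeta(s)\quad\text{if }a\in\mathbb Z .
\]
It does not depend on the defining function. Indeed, replacing $\rho$ by $e^u\rho$ changes $\zeta$ by $s\int\rho^s\,s^{-1}(e^{su}-1)\,\eta$, and the last integral again has at most simple poles in $-a+\mathbb Z$.

\begin{definition}
The pair $(\lambda,\gamma)$ has \emph{exponent} $a$ if $\gamma_m$ extends smoothly across the light cone, $\lambda[\gamma]\in\CC^a$, and the coefficients of $D\lambda_\gamma$, regarded as an operator on $(\delta L/L,\delta\gamma_m)$, belong to $\CC^a$.
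\end{definition}

For smooth $\gamma_m$, this holds whenever $\lambda$ is $(F^\nu)^a$ times a function of the jets of $F^\nu$ and $\gamma_m$ which is smooth across $F^\nu=0$.

\begin{theorem}[Renormalized conservation law]\label{thm:cone}
Let $(M,L)$ be $\nu$-regular, let $\lambda$ be natural, and let $\gamma$ be an on-shell field such that $(\lambda,\gamma)$ has exponent $a$. Over a neighborhood of any $x\in M$, the law \eqref{law} holds with a transverse tensor $S$ such that $\tau^{n-1}S_{ij}\in\CC^a$. Moreover:
\begin{enumerate}
\item Without any assumption on convergence,
\begin{equation}\label{renlaw}
\Rint_{\Tx}\Theta^j{}_{i|j}\,\dSx=0 .
\end{equation}
\item If $\Theta^j{}_{i|j}$ is absolutely integrable on $\Tx$ and $a\notin\mathbb Z$, then \eqref{avg} holds.
\item If $\Theta^j{}_{i|j}$ is absolutely integrable on $\Tx$ and $a\in\mathbb Z$, then, for every such $S$ and every timelike $T$,
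\begin{equation}\label{defect}
\int_{\Tx}T^i\Theta^j{}_{i|j}\,\dSx=\nu^*\;\Rint_{\Tx}\Big(\tau\tr S-\tau^{-1}S(T,T)\Big)\dSx .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Repeat the proof of Theorem \ref{thm:main}, taking as reference data one fixed chart and one constant timelike vector $T$. The resulting $S$ need not be natural, but it obeys \eqref{law}. Represent $H$, $\sigma$ and $W=F^{1-n}S$ by their restrictions to $p(T)=1$; then $W=\tau^{n-1}S$. The maps of Lemma \ref{lem:osc} now have coefficients that are smooth up to the boundary. Since $\Lie_\xi L/L=\frac2\nu F^{-\nu}\Lie_\xi F^\nu$, the coefficients of $\mathsf V$ and $\mathsf Z$ belong to $\CC^0$. Hence the coefficients of $\mathsf P$ and $\mathsf Q$ belong to $\CC^a$. Integration by parts and the transverse projection preserve this class, so $W_{ij}\in\CC^a$.

For any $S$ with this property, \eqref{slice} shows that the three densities
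\[
\Theta^j{}_{i|j}\,\dSx=p_i\,\partial^j\partial^kW_{jk}\,d\mu,\qquad \tau\tr S\,\dSx,\qquad \tau^{-1}S(T,T)\,\dSx
\]
belong to $\CC^a$. For large $\operatorname{Re}s$, the function $f=\tau\rho^s=\tau^{1-\nu^*s}$ vanishes at the boundary to such a high order that \eqref{test} remains valid for it. We obtain
\[
\int_{\Tx}\rho^s\,T^i\Theta^j{}_{i|j}\,\dSx=\nu^*s\int_{\Tx}\rho^s\Big(\tau\tr S-(1-\nu^*s)\,\tau^{-1}S(T,T)\Big)\dSx ,
\]
and this identity persists under meromorphic continuation.

The integral on the right is regular at $s=0$ if $a\notin\mathbb Z$, and has at most a simple pole there if $a\in\mathbb Z$. So the left hand side is regular at $s=0$. Its value is $0$ in the first case, and the right hand side of \eqref{defect} in the second. This proves \eqref{renlaw}. If $\Theta^j{}_{i|j}$ is absolutely integrable, the integral on the left converges for $\operatorname{Re}s>0$ and tends to $\int T^i\Theta^j{}_{i|j}\,\dSx$ as $s\downarrow0$. This proves the other two statements.
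\end{proof}

\subsection{Conservation of the source in Finsler gravity}

The geodesic spray can be computed from $F^\nu$ instead of $L$, and $\det g$ is a constant multiple of $F^{n(2-\nu)}\det\big((F^\nu)_{\cdot i\cdot j}\big)$; see \cite{PV}. Hence $\lambda_g$ is $F^{n-2-n\nu}$ times a smooth function of the jet of $F^\nu$, and it has exponent
\[
a=(n-2)/\nu .
\]
Thus \eqref{renlaw} holds for Finsler gravity on every $\nu$-regular spacetime. Since $g_{ij}\in\CC^{2/\nu}$ and $(R')^i{}_j\in\CC^{-3/\nu}$, we may take $S=R'$ in \eqref{defect}.

\medskip
\noindent\textbf{Particular case: Lorentzian spaces.} Let $L$ be quadratic, and use an orthonormal frame at $x$. Then $\int\rho^s\dSx=\pi^{(n-1)/2}\,\Gamma(s+1-\frac n2)/\Gamma(s+\frac12)$. The renormalized volume $v=\Rint\dSx$ is therefore nonzero; it equals $-\pi$ for $n=4$. Lorentz invariance and $l^il_i=1$ give
\[
\Rint l^il^j\,\dSx=\frac vn\,g^{ij},\qquad \Rint l^il^jl^kl^r\,\dSx=\frac{v}{n(n+2)}\big(g^{ij}g^{kr}+g^{ik}g^{jr}+g^{ir}g^{jk}\big).
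\]
By \eqref{Tg}, $\TT_g=(n+2)\mathrm{Ric}_{ij}l^il^j-2\,\mathrm{Scal}$. It follows that
\[
\Rint\Theta^j{}_i\,\dSx=\frac{2v}n\Big(\mathrm{Ric}^j{}_i-\frac12\,\mathrm{Scal}\,\delta^j_i\Big),
\]
and \eqref{renlaw} states that the Einstein tensor is divergence free. The ordinary integrals diverge in general, even in this case.

\medskip

The next result shows that the defect \eqref{defect} does occur. It is proved in Appendix \ref{app}.

\begin{theorem}\label{thm:example}
For every $n\ge2$ there is a Finsler spacetime on $(-\delta,\delta)\times\mathbb R^{n-1}$, for some $\delta>0$, with the following properties.
\begin{enumerate}
\item It is 2-regular, of class $C^\infty$ if $n$ is even and of class $C^2$ if $n$ is odd.
\item The scalar $\TT_g$ has compact support in each $\Tx$, and $\|R'\|=O(\tau^{1-n})$.
\item At every $x$, the tensor $\Theta$ of $\lambda_g$ and the timelike vector $T=\partial_t$ satisfy
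\[
\int_{\Tx}T^i\Theta^j{}_{i|j}\,\dSx=3(n+4)(n+6)\operatorname{vol}(\mathbb S^{n-2})\neq0 .
\]
\end{enumerate}
\end{theorem}

In particular, the condition $o(\tau^{1-n})$ in Theorem \ref{thm:decay} cannot be replaced by $O(\tau^{1-n})$, in any dimension. Also, the support hypothesis of \cite{HPV} cannot be moved from the Lagrangian to $\Theta$.

Let us say that the Finsler gravity equation \emph{conserves its source} on a class of spacetimes if the following holds. Whenever a spacetime in the class solves $\TT_g=c\,\varphi$, the tensor $\Theta^j{}_i=\varphi\,l^jl_i$ obeys \eqref{avg} at every point where the integral converges absolutely.

\begin{corollary}
The Finsler gravity equation conserves its source on $\nu$-regular spacetimes whenever $(n-2)/\nu\notin\mathbb Z$. On proper Finsler spacetimes, it does so if and only if $n$ is odd. On four-dimensional $\nu$-regular spacetimes, it does so if and only if $\nu\neq2$.
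\end{corollary}

\begin{proof}
The first statement is part 2 of Theorem \ref{thm:cone} for $\lambda_g$. In the other two statements, $(n-2)/\nu$ is an integer exactly when $\nu=2$ and $n$ is even. In that case Theorem \ref{thm:example} gives a counterexample.
\end{proof}

\section{Summary and Outlook}

General covariance of a Finsler field theory implies the pointwise law $\ell(\TT)=\HH^*S$, with no condition on supports. Its right hand side redistributes energy and momentum among the directions at a point. The averaged law expresses that nothing is exchanged through the light cone. It holds under the sharp decay condition of Theorem \ref{thm:decay}, and it holds in renormalized form for fields of any exponent. For Finsler gravity, $S$ is the geodesic derivative of the curvature. On proper four-dimensional spacetimes, conservation of the source is a boundary condition at the light cone, namely the vanishing of \eqref{defect}, and does not follow from the field equation.

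Some questions remain open. We do not claim that the source in Theorem \ref{thm:example} has one sign, and we do not know whether a nonnegative distribution function can produce a nonzero defect. We have also not decided whether the defect occurs when $\nu\ne2$ and $(n-2)/\nu$ is an integer, which cannot happen for $n=4$. Finally, Theorems \ref{thm:main} and \ref{thm:bianchi} apply to all Finsler spacetimes, but the passage to \eqref{avg} for singular light cones, such as those of Bogoslovsky type, needs a separate analysis.

\appendix

\section{A spacetime with an energy flux through the light cone}\label{app}

Here we prove Theorem \ref{thm:example}. We use coordinates $(t,\vec x)$ with momenta $(p_0,\vec p)$, and put $k=|\vec p|$. The spacetime is specified by its unit mass shell $p_0=\Omega(t,k)$, where
\[
N:=\Omega-k\Omega_k>0,\qquad\Omega_{kk}>0,\qquad \Omega_k/k>0 .
\]
The Minkowski metric corresponds to $\Omega_0=\sqrt{1+k^2}$.

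\subsection{Curvature and reduced action}

On the mass shell, $\omega=\Omega\,dt+\vec p\cdot d\vec x$. Hence
\[
\ell=N^{-1}\big(\partial_t-\Omega_{\vec p}\cdot\partial_{\vec x}\big),\qquad\dSx=N\,d\vec p,\qquad\tau=\Omega\quad\text{for }T=\partial_t .
\]
The components of $J=\delta\vec x+\Omega_{\vec p}\,\delta t$ are coordinates on $TX/(\mathcal V\oplus\mathbb R\ell)\cong\ker\omega/\mathcal V$. Along the linearized flow, $\delta\vec p$ is constant and $J'=-N^{-1}\Omega_{\vec p\vec p}\,\delta\vec p$. The matrix $N^{-1}\Omega_{\vec p\vec p}$ has the eigenvalue $e^\alpha$ along $\vec p$ and the eigenvalue $e^\beta$ on its orthogonal complement, where
\[
\alpha=\log(\Omega_{kk}/N),\qquad\beta=\log\big(\Omega_k/(kN)\big).
\]
The corresponding components of $J$ obey $J''=\alpha'J'$ and $J''=\beta'J'$, with ${}'=N^{-1}\partial_t$. By \eqref{Rframe}, $R$ has the eigenvalues
\begin{equation}\label{eig}
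R_1=\tfrac12\alpha''-\tfrac14\alpha'^2,\qquad R_2=\tfrac12\beta''-\tfrac14\beta'^2 ,
\end{equation}
of multiplicities $1$ and $n-2$. The change to a parallel frame is diagonal, so $R'$ has the eigenvalues $R_1'$ and $R_2'$ on the same subspaces. The vector $T_\perp$ has $J=\Omega_{\vec p}$, so it lies in the first subspace.

Up to a total $t$-derivative and a constant factor, the action per unit spatial volume is therefore
\begin{equation}\label{reduced}
\int N^{-1}\big(\alpha_t^2+(n-2)\beta_t^2\big)\,k^{n-2}\,dk\,dt .
\end{equation}
By naturality, $\TT_g$ depends only on $(t,k)$. A variation $\delta\Omega(t,k)$ gives $\delta L/L=2\,\delta\Omega/N$, and we may apply \eqref{firstvar} to it on a spatial torus. Thus $\TT_g$ vanishes on any open set where $\Omega$ solves the Euler-Lagrange equation of \eqref{reduced}.

\subsection{A vacuum solution near the light cone}

Put $y=1/k$ and $\theta=y\partial_y$. For large $k$, we look for a solution $\Omega=\Omega_0+y^{n+3}u(t,y)$. Then
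\begin{align*}
b_1&:=kN=(1+y^2)^{-1/2}+y^{n+2}(\theta+n+4)u,\\
b_2&:=k^3\Omega_{kk}=(1+y^2)^{-3/2}+y^{n+2}(\theta+n+3)(\theta+n+4)u,\\
b_3&:=\Omega_k=(1+y^2)^{-1/2}-y^{n+4}(\theta+n+3)u .
\end{align*}
Call an expression \emph{tame} if it is a polynomial in $b_1^{-1},b_2^{-1},b_3^{-1}$ and in the $(\theta,\partial_t)$-derivatives of $u$, whose coefficients are functions of $y$ analytic near $0$. Tame expressions are stable under $\theta$, $\partial_t$, and differentiation with respect to the derivatives of $u$. Each $b_i^{-1}-1$ is $y$ times a tame expression. Writing $O(y)$ for terms of this kind, we have
\begin{equation}\label{alphat}
\alpha_t=y^{n+2}\big((\theta+n+2)(\theta+n+4)u_t+O(y)\big),\qquad\beta_t=-y^{n+2}\big((\theta+n+4)u_t+O(y)\big).
\end{equation}
Thus \eqref{reduced} becomes
\[
\int\Big(\big[(\theta+n+2)(\theta+n+4)u_t\big]^2+(n-2)\big[(\theta+n+4)u_t\big]^2+O(y)\Big)\,y^{n+4}\,\frac{dy}y\,dt .
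\]
The adjoint of $\theta$ for this measure is $-\theta-n-4$. The Euler-Lagrange equation therefore has the Fuchsian form
\begin{equation}\label{fuchs}
\Pi(\theta)\,u_{tt}=y\,G[u],\qquad\Pi(\theta)=\theta\,(\theta+n+4)\big((\theta+2)(\theta+n+2)-(n-2)\big).
\end{equation}
Here $G$ is tame and involves only $\theta^iu$, $\theta^iu_t$ and $\theta^iu_{tt}$ with $i\le4$. Note that $\Pi(0)=0$, while $\Pi(j)\ge c_n(1+j)^4$ for all integers $j\ge1$, with $c_n>0$.

Consider series $z=\sum_{j\ge0}z_j(t)y^j$ whose coefficients are bounded holomorphic functions on $|t|<1$. For $\varepsilon>0$, let
\[
\|z\|_i=\sum_{j\ge0}(1+j)^i\,\varepsilon^j\sup|z_j| .
\]
The norm $\|\cdot\|_0$ is a Banach algebra norm. Given $z$, define $u$ by $u_{tt}=z$ and $u=u_t=0$ at $t=0$. All the derivatives of $u$ occurring in $G$ then have $\|\cdot\|_0$-norm at most $\|z\|_4$.

On the ball $\|z\|_4\le7$, we have $\|b_i-1\|_0\le\frac12$ for small $\varepsilon$. Hence $z\mapsto G[u]$ is bounded and Lipschitz from this ball to the norm $\|\cdot\|_0$, uniformly for small $\varepsilon$. The series $yG$ has no constant term, and $\|\Pi(\theta)^{-1}(yG)\|_4\le c_n^{-1}\varepsilon\|G\|_0$. So, for small $\varepsilon$, the map
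\[
z\longmapsto6t+\Pi(\theta)^{-1}\big(y\,G[u]\big)
\]
is a contraction of the ball. Its fixed point gives a real analytic solution of \eqref{fuchs} on $|t|<1$, $|y|<\varepsilon$, with
\[
u(t,0)=t^3,\qquad u(0,y)=0 .
\]
If $n$ is even, the $b_i$ and the equation involve only even powers of $y$, so $u$ is even in $y$.

\subsection{The spacetime and its flux}

Choose a smooth function $\chi(k)$, equal to $0$ for $k\le2/\varepsilon$ and to $1$ for $k\ge3/\varepsilon$, and set
\[
\Omega=\Omega_0+\chi(k)\,k^{-n-3}\,u(t,1/k).
\]
Since $u(0,y)=0$, the conditions $N>0$, $\Omega_{kk}>0$ and $\Omega_k/k>0$ hold for all $k$ if $|t|<\delta$ and $\delta$ is small. By construction, $\TT_g=0$ for $k>3/\varepsilon$.

Let $w$ be the 2-homogeneous function on the cone $p_0>k$ which equals $1$ on the mass shell. It is well defined because $N>0$, and its Hessian is Lorentzian because the shell is strongly convex. Near the boundary of the cone, $w$ is determined by
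\[
p_0=\sqrt{k^2+w}+w^{(n+4)/2}\,k^{-n-3}\,u\big(t,\sqrt w/k\big).
\]
Up to $w=0$, the right hand side is smooth in $w$ if $n$ is even, and of class $C^3$ if $n$ is odd. It agrees with $\sqrt{k^2+w}$ to second order at $w=0$. By the implicit function theorem, $w$ extends across $p_0=k$ with the same regularity, and it has the 2-jet of $p_0^2-k^2$ there. Moreover, $\Omega_k$ increases from $0$ to $1$, so the Legendre map of $w$ is a bijection onto the Minkowski future cone. The Legendre transform $L$ of $w$ is therefore a 2-regular Finsler spacetime of the required class.

It remains to compute the flux. As $k\to\infty$, we have $\tau\sim k$ and $N\sim1/k$. From \eqref{eig}, \eqref{alphat} and $u_{ttt}(t,0)=6$, we obtain
\[
R_1'\sim A_1\tau^{1-n},\qquad R_2'\sim A_2\tau^{1-n},\qquad A_1=3(n+2)(n+4),\qquad A_2=-3(n+4).
\]
In particular, $\|R'\|=O(\tau^{1-n})$. By Theorem \ref{thm:bianchi}, we may use \eqref{test} with $S=R'$. We take $f=r\phi(\tau/r)$, as in the proof of Theorem \ref{thm:decay}. Here $\tr S=R_1'+(n-2)R_2'$, and $S(T,T)\sim-\tau^2R_1'$ by \eqref{Tperp}. After integration over the angles, $\dSx\sim\operatorname{vol}(\mathbb S^{n-2})\,\tau^{n-3}d\tau$. Letting $r\to\infty$, we find
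\[
\int_{\Tx}T^i\Theta^j{}_{i|j}\,\dSx=\operatorname{vol}(\mathbb S^{n-2})\int_1^2\Big(\big(A_1+(n-2)A_2\big)\frac{\phi-s\phi_s}{s^2}-A_1\phi_{ss}\Big)ds .
\]
We have $\int_1^2(\phi-s\phi_s)s^{-2}ds=1$ and $\int_1^2\phi_{ss}\,ds=-1$. The last integral thus equals $2A_1+(n-2)A_2=3(n+4)(n+6)$, which proves Theorem \ref{thm:example}.

\begin{thebibliography}{99}

\bibitem{PW} C. Pfeifer and M. N. R. Wohlfarth, \emph{Finsler geometric extension of Einstein gravity}, Phys. Rev. D \textbf{85}, 064009 (2012).

\bibitem{HPV19} M. Hohmann, C. Pfeifer and N. Voicu, \emph{Finsler gravity action from variational completion}, Phys. Rev. D \textbf{100}, 064035 (2019).

\bibitem{HPV20} M. Hohmann, C. Pfeifer and N. Voicu, \emph{Relativistic kinetic gases as direct sources of gravity}, Phys. Rev. D \textbf{101}, 024062 (2020).

\bibitem{HPV} M. Hohmann, C. Pfeifer and N. Voicu, \emph{Mathematical foundations for field theories on Finsler spacetimes}, J. Math. Phys. \textbf{63}, 032503 (2022), arXiv:2106.14965.

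\bibitem{Vil} F. F. Villase\~nor, \emph{Schur theorem for the Ricci curvature of any weakly Landsberg Finsler metric}, arXiv:2304.08933.

\bibitem{JSV} M. \'A. Javaloyes, M. S\'anchez and F. F. Villase\~nor, \emph{On the significance of the stress-energy tensor in Finsler spacetimes}, Universe \textbf{8}, 93 (2022).

\bibitem{Min} E. Minguzzi, \emph{Totally geodesic null hypersurfaces and constancy of surface gravity in Finsler spacetimes}, arXiv:2603.13551.

\bibitem{PVFP} C. Pfeifer, N. Voicu, A. Friedl-Sz\'asz and E. Popovici-Popescu, \emph{From kinetic gases to an exponentially expanding universe -- The Finsler-Friedmann equation}, arXiv:2504.08062.

\bibitem{HM} P. E. Hydon and E. L. Mansfield, \emph{Extensions of Noether's second theorem: from continuous to discrete systems}, Proc. R. Soc. A \textbf{467}, 3206 (2011).

\bibitem{Fou} P. Foulon, \emph{G\'eom\'etrie des \'equations diff\'erentielles du second ordre}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{45}, 1 (1986).

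\bibitem{AD} J. C. \'Alvarez Paiva and C. E. Dur\'an, \emph{Geometric invariants of fanning curves}, Adv. Appl. Math. \textbf{42}, 290 (2009).

\bibitem{GS} I. M. Gel'fand and G. E. Shilov, \emph{Generalized Functions}, Vol. 1 (Academic Press, 1964).

\bibitem{Gra} C. R. Graham, \emph{Volume and area renormalizations for conformally compact Einstein metrics}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{63}, 31 (2000).

\bibitem{Pfe} C. Pfeifer, \emph{The tangent bundle exponential map and locally autoparallel coordinates for general connections on the tangent bundle with application to Finsler geometry}, Int. J. Geom. Methods Mod. Phys. \textbf{13}, 1650023 (2016).

\bibitem{CS} B. Chen and Y.-B. Shen, \emph{On a class of critical Riemann-Finsler metrics}, Publ. Math. Debrecen \textbf{72}, 451 (2008).

\bibitem{PV} C. Pfeifer and F. F. Villase\~nor, \emph{Reduction of the Finsler gravity vacuum equation and dynamics for the cosmological Landsberg spacetimes}, arXiv:2606.24698.

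\bibitem{JS} M. \'A. Javaloyes and M. S\'anchez, \emph{On the definition and examples of cones and Finsler spacetimes}, RACSAM \textbf{114}, 30 (2020).

\end{thebibliography}

\end{document}
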